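\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ko}{K^\circ}
\newcommand{\Koo}{K^{\circ\circ}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lan}{\mathcal{L}_{\mathrm{an}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ob}{\bar{\Omega}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Char}{Char}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Topological algebraization]{Topological algebraization of rigid analytic sets and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
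\subjclass[2020]{Primary (32B20); Secondary (03C10), (12J25), (14G22)}

\begin{abstract}
We decide over which algebraically closed, complete non-Archimedean fields $K$ the subanalytic form of Mostowski's algebraization theorem holds. In characteristic $p$ it fails: we exhibit an analytic hypersurface germ in five variables which is not subanalytically homeomorphic to any semialgebraic germ. Over $\mathbb{C}_p$ the same equation defines a quasi-affinoid hypersurface which is not subanalytically homeomorphic to any semialgebraic set. The obstruction is a continuous invariant of a wildly ramified cover attached to the singular locus. We also show that in characteristic zero every affinoid semianalytic set is subanalytically homeomorphic to a semialgebraic set. Thus Mostowski's theorem holds for affinoid varieties exactly when $K$ has characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

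In this paper we study whether rigid analytic sets have the same topology as algebraic ones. Our ground field $K$ is algebraically closed and complete with respect to a non-trivial non-Archimedean absolute value. Such a field is totally disconnected and abstract homeomorphisms carry little geometric information, so we ask for homeomorphisms whose graphs are subanalytic. The question is then whether every analytic set is subanalytically homeomorphic to a semialgebraic one.

Our main result is a negative answer in characteristic $p$, already for germs (Theorem \ref{main}(i)). We write down a hypersurface in five variables such that no neighborhood of its origin is subanalytically homeomorphic to a semialgebraic set. The homeomorphism is not required to extend to the ambient space or to satisfy any metric condition. When $K$ has mixed characteristic, for instance when $K=\mathbb{C}_p$, the same equation gives a counterexample defined by a bounded analytic function on the open unit polydisc (Theorem \ref{main}(ii)). In the other direction, the answer is positive for affinoid semianalytic sets whenever $\Char K=0$ (Theorem \ref{positive}). Together these results settle the question for affinoid varieties and for germs over every $K$ (Corollary \ref{iff}).

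Over $\mathbb{R}$ and $\mathbb{C}$, Whitney \cite{whitney} found an analytic germ which is not analytically isomorphic to an algebraic one. It is a family of four lines whose cross-ratio is a transcendental function of the parameter. Mostowski \cite{mostowski} proved that every analytic germ is nevertheless homeomorphic to an algebraic germ. His theorem was extended to function germs by Bilski, Parusi\'nski and Rond \cite{bpr}, and in \cite{bkpr} the homeomorphism is taken to be subanalytic. A survey of this work is given in \cite{survey}.

In the non-Archimedean setting, smooth affinoid varieties are algebraizable by a theorem of Elkik \cite{elkik}. Subanalytic subsets of the line are semialgebraic, uniformly in parameters, by results of Lipshitz and Robinson \cite{lr} and, over $\mathbb{Q}_p$, of van den Dries, Haskell and Macpherson \cite{dhm}. To our knowledge the question has not been answered before for arbitrary singularities, in either direction.

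The counterexample follows Whitney's plan of moving a modulus transcendentally along a curve, with a different modulus in place of the cross-ratio. A set with several branches along a stratum determines a finite cover of that stratum, and a subanalytic homeomorphism must respect this cover. If the cover is wildly ramified, its Galois group embeds in the additive group by the classical construction of \cite[Chapter IV, \S2]{serre}. We arrange the example so that the ratios of the elements of the image are topological invariants, up to Frobenius. On a semialgebraic set these ratios would be algebraic functions on a curve. In our example two of them are algebraically independent.

Section 2 collects the facts about fields with analytic structure that we use. Section 3 treats characteristic zero and is independent of the two sections after it. In Section 4 we define the hypersurface and show that a homeomorphism onto a semialgebraic set would make its cover algebraic. In Section 5 we compute the ramification of the cover and reach a contradiction.

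\section{Preliminaries}

We write $\Ko$ for the valuation ring of $K$, $\Koo$ for its maximal ideal, $T_n$ for the Tate algebra in $x_1,\dots,x_n$, and $\|\cdot\|$ for the Gauss norm. The rings of separated power series $S_{m,n}$ of \cite{lip,aster} consist of bounded analytic functions on $(\Ko)^m\times(\Koo)^n$. They contain $T_m$ and all power series in the last $n$ variables with integer coefficients. Their zerosets are called {\em quasi-affinoid varieties}.

\begin{defn}
Let $\Lan$ be the language of valued fields, with a symbol for the inverse, constants for the elements of $K$, and symbols for the members of all the $S_{m,n}$, extended by zero outside their domains. A subset of $K^n$ is {\em subanalytic} if it is definable in $\Lan$. It is {\em semialgebraic} if it is a boolean combination of sets $\{|f|\le|g|\}$ with $f,g$ polynomials over $K$. A map is subanalytic if its graph is.
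\end{defn}

By the quantifier elimination of \cite{lip}, this agrees with the usual notion of a rigid subanalytic subset of $(\Ko)^n$. The semialgebraic sets are those definable in the valued field language.

We fix a sufficiently saturated and homogeneous elementary extension $\KK$ of $K$, and use the same letter for a subanalytic set and its extension to $\KK$. Substructures are small subfields of $\KK$ which contain $K$ and are closed under the analytic functions. The substructure generated by $M$ and a tuple $\xi$ is denoted by $M\gen{\xi}$. Automorphisms of $\KK$ are $\Lan$-automorphisms, so they fix $K$.

\begin{thm}\label{facts}
Let $M$ be a substructure of $\KK$.

i) The field $M$ is Henselian, and each algebraic extension of $M$ is a substructure. Each $M$-automorphism of the algebraic closure $M^{\rm alg}$ preserves the $\Lan$-structure.

ii) $M^{\rm alg}$ is an elementary substructure of $\KK$.

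iii) Suppose that $M$ is algebraically closed. Then every $M$-definable subset of $\KK$ is a boolean combination of discs with centers and radii from $M$. For every $t\in\KK$, the extension $M\gen{t}/M(t)$ is immediate.
\end{thm}

For (i) and (ii) see \cite[\S4.5]{cl}. The first half of (iii) is proved in \cite{lr}. The second half follows from \cite[Theorem 5.5.3]{cl}, by which a term in one variable is piecewise a rational function times a strong unit.

It follows that the algebraic closure $\acl(\xi)$ and the definable closure $\dcl(\xi)$, in the sense of $\Lan$, are the field-theoretic algebraic closure and the perfect closure of $K\gen{\xi}$. If $\varphi$ is a subanalytic bijection, then $\dcl(\varphi(\xi))=\dcl(\xi)$.

For valued fields $M\subset F$, let $\rk(F/M)$ be the rational rank of $|F^\times|/|M^\times|$. Abhyankar's inequality states that $\rk(F/M)$ plus the transcendence degree of the residue extension is at most $\trdeg(F/M)$. We call a tuple of non-zero elements {\em independent over $M$} if their norms are multiplicatively independent modulo $|M^\times|$.

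\begin{lem}\label{indep}
Let $M$ be an algebraically closed substructure and let $\xi$ be an $m$-tuple.

i) We have $\rk(\acl(M,\xi)/M)\le m$. If $\xi$ is independent over $M$, then $\acl(M,\xi)$ has the residue field of $M$, and its value group is the divisible group generated by $|M^\times|$ and the $|\xi_i|$.

ii) Let $\xi$ be independent over $M$ and let $|\xi'_i|=|\xi_i|$ for all $i$. Let $\sigma:M\to M'$ be an isomorphism of substructures with $|\sigma f|=|f|$ for all $f\in M$. Then $\sigma$ extends to an automorphism of $\KK$ which sends $\xi$ to $\xi'$ and preserves norms on $\acl(M,\xi)$.
\end{lem}
\begin{proof}
By induction we may take $m=1$. Part (i) follows from Theorem \ref{facts}(iii) and Abhyankar's inequality. For (ii), note that $|\xi-f|=\max(|\xi|,|f|)$ for all $f\in M$. Thus $\xi$ lies in a disc over $M$ exactly when $\xi'$ lies in the image of that disc under $\sigma$. By Theorem \ref{facts}, extending $\sigma$ by $\xi\mapsto\xi'$ gives an elementary map. An automorphism which extends this map preserves norms on $\acl(M,\xi)$ by (i).
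\end{proof}

An element $a$ is {\em infinitesimal over $M$} if $0<|a|<|f|$ for all $f\in M^\times$. An element is {\em finite over $M$} if its norm is bounded by that of an element of $M$. Two points are {\em close over $M$} if each coordinate of their difference is zero or infinitesimal over $M$.

Let $M$ be an algebraically closed substructure, $\varphi$ a continuous subanalytic map, and $\alpha$ a point of its domain with coordinates in $M$. Since $M$ is elementary, $\varphi$ sends points close to $\alpha$ over $M$ to points close to $\varphi(\alpha)$ over $M$.

\begin{lem}\label{standard}
Let $N$ be an algebraically closed substructure and let $a$ be infinitesimal over $N$. Every $f\in\acl(N,a)$ which is finite over $N$ is close over $N$ to a unique element $\st(f)$ of $N$. If $N'\subset\acl(N,a)$ is a substructure with $|N'|\subset|N|$, then $\st:N'\to N$ is an $\Lan$-embedding.
\end{lem}
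\begin{proof}
Let $F\in S_{m,n}$, let $\alpha$ be a point of its domain over $N$, and let $k\ge1$. There is a polynomial $G$ over $N$ of degree less than $k$ such that
\begin{equation}\label{taylor}
|F(\alpha+\epsilon)-G(\epsilon)|\le\|F\|\,|\epsilon|^k\qquad\text{whenever }|\epsilon|<1.
\end{equation}
Indeed this is Taylor's formula in $K$, and it is a first order statement.

The value group of $N\gen{a}$ is $|N^\times|\,|a|^{\ZZ}$. Hence the elements which are finite over $N$ form a discrete valuation ring of this field. The closure of $N(a)$ for this discrete valuation is a subfield with residue field $N$. By \eqref{taylor} it is closed under the analytic functions, so it is all of $N\gen{a}$. As $N$ is algebraically closed, the residue field does not grow on passing to $\acl(N,a)$. This defines $\st$. On $N'$ the map $\st$ is a field embedding which preserves norms, and it commutes with the analytic functions by \eqref{taylor} with $k=1$.
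\end{proof}

We will use the following form of Kuhlmann's Generalized Stability Theorem.

\begin{thm}\label{stability}
Let $M$ be an algebraically closed valued field, and let $F/M$ be finitely generated with $\rk(F/M)=\trdeg(F/M)=m$. Then $|F^\times|/|M^\times|\simeq\ZZ^m$. If $e_1,\dots,e_m\in F$ map to a basis of this group, then $F$ lies in the Henselization of $M(e_1,\dots,e_m)$.
\end{thm}

Here the group is finitely generated because $F$ is finite over a subfield generated by an independent tuple, and it is torsion-free because $|M^\times|$ is divisible. The extension $F/M(e_1,\dots,e_m)$ is finite and immediate, and $M(e_1,\dots,e_m)$ is defectless by \cite[Theorem 1.1]{kuhlmann}. So the two Henselizations coincide.

\section{Characteristic Zero}

In this section $\Char K=0$. We follow the strategy of \cite{mostowski} and \cite{bpr}: we build a tower of Weierstrass polynomials and approximate the whole tower at once. The homeomorphism is then obtained by averaging the displacements of nearby roots, a device used in residue characteristic zero in \cite{hal}.

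Call $g\in T_n$ a {\em Nash function} if its graph is semialgebraic. The Nash functions form a $K[x_1,\dots,x_n]$-algebra. Our first lemma adapts to Tate algebras the well known deduction of nested approximation from Popescu's theorem (see \cite{bpr}).

\begin{lem}\label{nested}
Let $A_1\subset\dots\subset A_n$, where $A_j$ is a finitely generated $K[x_1,\dots,x_j]$-subalgebra of $T_j$. There is a $K[x_1,\dots,x_n]$-algebra homomorphism $\iota:A_n\to T_n$ which sends each $A_j$ to Nash functions in $T_j$. It may be chosen so that $\|\iota f-f\|$ is arbitrarily small for $f$ in a given finite set.
\end{lem}
\begin{proof}
We use induction on $n$, starting with $A_0=K$. The map $T_{n-1}[x_n]\to T_n$ is regular, since its source is excellent and it induces isomorphisms of completed local rings at the maximal ideals of $T_n$. By Popescu's theorem \cite[Tags 07GC, 07CI]{stacks}, $T_n$ is a filtered colimit of standard smooth $T_{n-1}[x_n]$-algebras. So, after enlarging $A_{n-1}$ to a finitely generated $A'\subset T_{n-1}$, the inclusion $A_n\subset T_n$ factors over $A_{n-1}[x_n]$ through an $A'[x_n]$-algebra homomorphism
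$$A'[x_n][y,z]/(F_1,\dots,F_r)\longrightarrow T_n.$$
Here $y$ and $z=(z_1,\dots,z_r)$ are tuples of variables, and $\det(\partial F/\partial z)$ is invertible in the source. Let $y^0,z^0$ be the images of $y,z$.

Define $\iota$ on $A'$ by induction, and choose a tuple of polynomials $y'$ near $y^0$. If both approximations are good enough, Newton's method in the Banach algebra $T_n$ gives a solution $z'$ of $(\iota F)(y',z')=0$ which is as near $z^0$ as we wish. Moreover there is a radius $\rho>0$, independent of the approximations, such that at each point $x\in(\Ko)^n$ the system has only one solution within $\rho$ of $z^0(x)$. Replacing $z^0$ in this description by a nearby tuple of polynomials shows that $z'$ has a semialgebraic graph. The substitution $(y,z)\mapsto(y',z')$ defines $\iota$ on $A_n$.
\end{proof}

\begin{defn}
Let $P_1,\dots,P_k$ and $P'_1,\dots,P'_k$ be monic polynomials in one variable with $\deg P_i=\deg P'_i$, and let $\varepsilon\in|K^\times|$, $\varepsilon<1$. An {\em $\varepsilon$-matching} consists of a bijection $\alpha\mapsto\alpha'$ from the roots of $P_i$ to the roots of $P'_i$ for each $i$, roots being listed with multiplicity, such that
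\begin{equation}\label{match}
|(\alpha'-\beta')-(\alpha-\beta)|\le\varepsilon|\alpha-\beta|
\end{equation}
for any two members $\alpha,\beta$ of the combined list.
\end{defn}

A matching preserves the distances between roots. In particular it induces a bijection between the two sets of distinct roots, and its inverse is again a matching.

\begin{lem}\label{matching}
Fix $\varepsilon$ and the degrees of the $P_i$, and let $d$ be the sum of these degrees. Write $\gamma$ and $\gamma'$ for the tuples of coefficients of the $P_i$ and of the $P'_i$.

i) There are polynomials $Q_1,\dots,Q_s$ over $K$ and $\delta\in|K^\times|$ such that an $\varepsilon$-matching exists whenever $|Q_i(\gamma')-Q_i(\gamma)|\le\delta|Q_i(\gamma)|$ for all $i$.

ii) If $\varepsilon<|d!|$, then all $\varepsilon$-matchings induce the same bijection between the sets of distinct roots.
\end{lem}
\begin{proof}
i) Suppose not. By saturation there are $\gamma,\gamma'$ over $\KK$ which have no $\varepsilon$-matching but satisfy the inequality for every $Q$ and every $\delta$. Consider the coarser valuation whose ring consists of the elements finite over $K$. Its residue characteristic is zero. Call an embedding $j$ of a subfield into $\KK$ {\em tight} if $j(f)/f$ has residue $1$ for every $f\neq0$. Then $\gamma\mapsto\gamma'$ defines a tight embedding of $K(\gamma)$.

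We extend it to the algebraic closure, as in \cite{bk}. It extends tightly to the Henselization, which is immediate. From there the algebraic closure is reached by steps of two kinds. In the first we adjoin a root of a monic polynomial with irreducible reduction, and we send it to the root of the transformed polynomial which has the same residue. In the second we adjoin $f^{1/m}$, where $m$ is prime and the value of $f$ is not divisible by $m$. We send it to $f^{1/m}(j(f)/f)^{1/m}$, taking the last factor with residue $1$. In both cases the powers of the new element form a valuation basis, so the extension is tight. Applying the resulting embedding to the roots gives an $\varepsilon$-matching, a contradiction.

ii) Two matchings differ by a permutation $\sigma$ of the distinct roots which satisfies \eqref{match}. Suppose that $\sigma$ has an orbit $O$ with $m\ge2$ elements and diameter $\rho$. For $\alpha\in O$ we have
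$$m(\sigma\alpha-\alpha)=\sum_{\beta\in O}\bigl((\sigma\alpha-\alpha)-(\sigma\beta-\beta)\bigr).$$
Hence $|\sigma\alpha-\alpha|\le\varepsilon\rho/|d!|<\rho$ for all $\alpha\in O$. The ultrametric inequality now shows that $O$ has diameter less than $\rho$, which is absurd.
\end{proof}

\begin{thm}\label{positive}
Let $\Char K=0$ and let $f_1,\dots,f_k\in T_n$. There are a subanalytic homeomorphism $\varphi$ of $(\Ko)^n$ and Nash functions $g_1,\dots,g_k\in T_n$ such that $|g_i(\varphi(x))|=|f_i(x)|$ for all $i$ and $x$. Consequently $\varphi$ maps each boolean combination of the sets $\{|f_i|\le|f_j|\}$ onto a semialgebraic set.
\end{thm}
\begin{proof}
Let $\cF_n$ be the set of non-zero $f_i$ and fix $\delta_n\in|K^\times|$, $\delta_n<1$. We define finite sets $\cF_j\subset T_j\setminus\{0\}$ and constants $\delta_j$ by descending induction. Suppose that $\cF_j$ and $\delta_j$ are given. After a change of $x_1,\dots,x_j$ by an element of $GL_j(\Ko)$, Weierstrass preparation writes each $f\in\cF_j$ as $e_fP_f$, where $e_f$ is a unit of $T_j$ and $P_f\in T_{j-1}[x_j]$ is monic. Such a change does not disturb the factorizations made at earlier stages. Now add $x_j$ to $\cF_j$, with $P_{x_j}=x_j$.

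Let $d$ be the sum of the degrees of the $P_f$ and put $\varepsilon=\delta_j|d!|$. Take $Q_1,\dots,Q_s$ and $\delta_{j-1}\le\delta_j$ from Lemma \ref{matching}(i). Let $\cF_{j-1}$ consist of the non-zero series among the $Q_i(\gamma)$, where $\gamma$ is the tuple of coefficients of the $P_f$.

Next apply Lemma \ref{nested} to algebras containing all the $e_f$ and all the coefficients of the $P_f$, each at its own level. Choose $\iota$ with $\|\iota e_f-e_f\|\le\delta_j\|e_f\|$ for $f\in\cF_j$. We will construct subanalytic homeomorphisms $\varphi_j$ of $(\Ko)^j$ such that
\begin{equation}\label{goal}
|\varphi_j(x)-x|\le\delta_j,\qquad|(\iota f)(\varphi_j(x))-f(x)|\le\delta_j|f(x)|\quad(f\in\cF_j).
\end{equation}
The theorem follows on taking $\varphi=\varphi_n$ and $g_i=\iota f_i$. There is nothing to do for $j=0$.

Suppose that $\varphi_{j-1}$ is constructed and let $x\in(\Ko)^{j-1}$. If $Q_i(\gamma)$ is the zero series, so is $Q_i(\iota\gamma)$. Hence \eqref{goal} and Lemma \ref{matching} give an $\varepsilon$-matching $\alpha\mapsto\alpha'$ between the $P_f(x,\cdot)$ and the $(\iota P_f)(\varphi_{j-1}(x),\cdot)$, and it is unique on distinct roots. For $y\in\Ko$ let $C(y)$ be the sublist of roots at minimal distance $r$ from $y$, and put
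$$\psi_x(y)=y+\frac{1}{\#C(y)}\sum_{\alpha\in C(y)}(\alpha'-\alpha).$$
By \eqref{match}, the average differs from each of its terms by at most $\varepsilon r/|d!|=\delta_jr$. Using \eqref{match} once more, we find
\begin{equation}\label{roots}
|(\psi_x(y)-\beta')-(y-\beta)|\le\delta_j|y-\beta|\qquad\text{for every root }\beta.
\end{equation}
The root $0$ of $P_{x_j}$ is matched with $0$, so $|\psi_x(y)-y|\le\delta_j|y|$. Also, \eqref{roots} shows that the roots nearest to $\psi_x(y)$ are the images of those nearest to $y$. Thus the inverse matching defines an inverse of $\psi_x$.

Set $\varphi_j(x,y)=(\varphi_{j-1}(x),\psi_x(y))$. This bijection is subanalytic by the uniqueness of the matching. A unit $e$ of $T_j$ has constant absolute value $\|e\|$ and is Lipschitz with constant $\|e\|$. Together with \eqref{roots}, this gives \eqref{goal}.

To check continuity, let $(x_m,y_m)\to(x,y)$. After passing to a subsequence, both lists of roots over $x_m$ converge to the corresponding lists over $x$. The inequalities \eqref{match} persist in the limit, so the limit of the matchings is the matching over $x$. If $y$ is not a root, the distances from $y_m$ to the roots are eventually constant, and so is the sublist $C(y_m)$. If $y$ is a root, every root in $C(y_m)$ tends to $y$ and its displacement tends to $y'-y$. In both cases $\psi_{x_m}(y_m)\to\psi_x(y)$. The same argument applies to the inverse.
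\end{proof}

\section{Descent of Branches}

From now on the residue field of $K$ has characteristic $p>0$, while $K$ may have characteristic $p$ or $0$. Fix a prime $\ell\ne p$ and put $q=p^3$.

\begin{defn}\label{example}
Let $u(x)=\sum_{n\ge2}x^{n!}$ and
$$W=\{i_0+i_1x+i_2u(x):0\le i_0,i_1,i_2<p\},\qquad P(T)=\prod_{g\in W}(T-g),$$
where the $i_j$ are integers. Define
$$D(T)=\prod_{s_1^\ell=x,\ s_2^\ell=a,\ s_3^\ell=c}\Bigl(P(T-s_1-s_2-s_3)-\frac{a}{c}\Bigr),\qquad H=(bc)^{q\ell^3}D\Bigl(\frac{z}{bc}\Bigr).$$
Then $H\in\ZZ[[x]][a,c,b,z]$. We let $X\subset(\Koo)^5$ be the zeroset of $H$, with coordinates $(x,a,c,b,z)$, and we put $Z=X\cap\{b=0\}$.
\end{defn}

Since $H\equiv z^{q\ell^3}$ modulo $b$, we have $Z=\{b=z=0\}$. The branches of $X$ along $Z$ are the sheets $z=bc\theta$, where $\theta$ is a root of $D$. The factor $P$ supplies the wild ramification. The $\ell$-th roots serve only to make the norms of $x$, $a$ and $c$ topologically visible.

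Our aim is to refute the following assumption, which is in force until the end of the proof of Theorem \ref{main}.
\begin{quote}
($*$)\quad There is a subanalytic homeomorphism $\varphi:U\to Y$ onto a semialgebraic set $Y$. Here $U$ is a subanalytic neighborhood of the origin in $X$ if $\Char K=p$, and $U=X$ if $\Char K=0$.
\end{quote}

We will examine $\varphi$ near a single point over $\KK$, whose coordinates we denote by the same letters as the variables. If $\Char K=p$, take $x$ infinitesimal over $K$ and $t$ infinitesimal over $\acl(x)$. If $\Char K=0$, take $x$ and $t$ with
$$r<|t|<|x|^n<1\qquad\text{for all }n\ge1\text{ and all }r\in|K^\times|\text{ with }r<1.$$
In both cases take $a$ infinitesimal over $\acl(x,t)$, and put
$$c=at,\qquad\zeta=(x,a,c,0,0),\qquad L=\dcl(\zeta),$$
$$M=\acl(x),\qquad N=\acl(x,t),\qquad R=\acl(\zeta).$$
Then $\zeta\in Z\cap U$, and $(x,a,c)$ is independent over $K$.

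Let $w$ be the coarser valuation on $\KK$ whose ring consists of the $f$ with $|f|\le|x|^{-n}$ for some $n$. We call the members of its maximal ideal {\em negligible}. Thus $t$ and $p$ are negligible. The $w$-residue field $k_0$ of $K$ is $K$ itself if $\Char K=p$, and is $\Ko/\Koo$ otherwise. By Lemma \ref{indep}(i) and the choice of $t$, every $w$-unit of $N$ has its norm in $|M^\times|$.

\begin{lem}\label{cover}
Let $y$ be a root of $P(T)=1/t$.

i) The $w$-residues of $x$ and $u(x)$ are algebraically independent over $k_0$.

ii) We have $|y|^q=|t|^{-1}$. The roots of $P(T)=1/t$ are elements $y_g\in K\gen{x,y}$, for $g\in W$, such that $y_g-y-g$ is negligible.

iii) For each root $\theta$ of $D$, the field $L(\theta)$ contains $y$ and the $\ell$-th roots of $x$, $a$ and $c$.

iv) If $x^{n_1}a^{n_2}c^{n_3}$ is an $\ell$-th power in $L$, then $\ell$ divides every $n_i$.
\end{lem}
\begin{proof}
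i) The series $u$ is transcendental over the field of rational functions over any field. Indeed, a polynomial relation evaluated at the partial sum of degree $n!$ gives a polynomial of degree $O(n!)$ which is divisible by $x^{(n+1)!}$. So all late partial sums would satisfy the relation, which is impossible.

Now lift a non-zero polynomial over $k_0$ to a polynomial $Q$ over $K$, and write $Q(x,u(x))=\sum f_ix^i$. Let $f_n$ be the first coefficient whose $w$-residue is not zero. If $\Char K=p$, the earlier coefficients vanish and $x$ is infinitesimal over $K$. If $\Char K=0$, the earlier coefficients lie in $\Koo$, and $|f_i|\le|f_n|=1$ for all $i$. In either case $|Q(x,u(x))|=|f_n||x|^n$ at our point $x$, so $Q(x,u(x))$ is a $w$-unit.

ii) The first assertion holds because $|g|\le1$ for $g\in W$. Modulo $p$ the set $W$ is an additive group, so $P$ is an additive polynomial modulo $p$. Since $py^q$ is negligible, the coefficients of $P(T+y)-P(y)-P(T)$ are negligible. By (i) the roots $g$ of $P$ have distinct $w$-residues. Now apply Hensel's Lemma to $P(T+y)-P(y)$ in $K\gen{x,y}$.

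iii) By Theorem \ref{facts}(i) we have $K\gen{x,y}=K\gen{x,t}(y)$. So (ii) shows that $L(y,s_1,s_2,s_3)$ is Galois over $L$ and does not depend on the choice of the roots. We may therefore take $\theta=y+s_1+s_2+s_3$. Let $\sigma$ be an element of the Galois group. If they are not zero, the differences $\sigma y-y$ and $\sigma s_i-s_i$ have norms
$$|\sigma y-y|\in\{1,|x|,|x|^2\},\qquad|x|^{1/\ell},\qquad|a|^{1/\ell},\qquad|c|^{1/\ell}.$$
These norms are distinct. Hence $\sigma\theta=\theta$ forces $\sigma=1$.

iv) By Lemma \ref{indep}(ii), some automorphism of $\KK$ multiplies $s_1,s_2,s_3$ by any prescribed $\ell$-th roots of unity. It fixes $\zeta$, and so it fixes $L$.
\end{proof}

Put $\eta=\varphi(\zeta)$, let $E=K(\eta)$ be the field generated by the coordinates of $\eta$, and let $\Omega=E^{\rm alg}\subset R$. Note that $\dcl(E)=L$. The next lemma is where we use that $Y$ is semialgebraic.

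\begin{lem}\label{descent}
We have $\trdeg(E/K)\le3$, and the roots of $D$ lie in the compositum $L\Omega$.
\end{lem}
\begin{proof}
We begin with an observation. Let $L\subset L_1\subset R$ be a field and let $\pi$ be a tuple which is independent over $R$. Suppose that $\xi'=(x',a',c',b',z')\in X\setminus Z$ is close to $\zeta$ over $R$ and has coordinates in $\dcl(L_1,\pi)$. We claim that the roots of $D$ lie in $L_1$.

The element $\theta'=z'/(b'c')$ is a root of a monic polynomial whose coefficients are close to those of $D$. So $\theta'$ is close over $R$ to a root $\theta\in R$ of $D$. Let $\sigma$ be an automorphism of $R$ over $L_1$. It preserves norms, as $L$ is Henselian. By Lemma \ref{indep}(ii) it extends to an automorphism of $\KK$ fixing $\pi$, and this extension fixes $\theta'$. Thus $\sigma\theta$ is also close to $\theta'$, and $\sigma\theta=\theta$. Since $L_1$ is perfect, $\theta\in L_1$. The claim now follows from Lemma \ref{cover}(iii).

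Let $V$ be the irreducible $K$-variety with generic point $\eta$, and put $m=\dim V=\trdeg(E/K)$.

Suppose that $m\ge4$. Choose $m$ coordinates $e$ which form a separating transcendence basis of $E/K$, so that $e:V\to\mathbb{A}^m$ is \'etale at $\eta$. Choose $\pi=(\pi_1,\dots,\pi_m)$ with each $\pi_i$ infinitesimal over $\acl(R,\pi_1,\dots,\pi_{i-1})$. Hensel's Lemma gives a point $\eta'\in V$ with coordinates in $\dcl(L,\pi)$, close to $\eta$ over $R$, such that $e(\eta')=e(\eta)+\pi$. Every polynomial over $K$ has the same norm at $\eta'$ as at $\eta$. Therefore $\eta'\in Y$, and $\xi'=\varphi^{-1}(\eta')$ is close to $\zeta$ over $R$. Since $\acl(R,\xi')$ contains $\pi$, it has rank at least $4$ over $R$. So $\xi'\notin Z$ by Lemma \ref{indep}(i). The observation, with $L_1=L$, puts the roots of $D$ in $L$. This contradicts Lemma \ref{cover}(iii) and (iv). Hence $m\le3$.

Now take $b$ infinitesimal over $R$ and a root $\theta$ of $D$. The point $\xi=(x,a,c,b,bc\theta)$ lies in $U$ and is close to $\zeta$ over $R$. The field $\acl(\varphi(\xi))=\acl(\xi)$ has rank $4$ over $K$. By Lemma \ref{indep}(i) it is not the $\acl$ of a triple, so $\varphi(\xi)\notin V$. Thus every ball around $\eta$ with radius in $|\Omega^\times|$ meets the semialgebraic set $Y\setminus V$. By model completeness of algebraically closed valued fields, $\eta$ is in the closure of $Y\setminus V$ in the field $\Omega$, and therefore also in the field $\Omega(b)^{\rm alg}$. We obtain a point $\eta'\in Y\setminus V$, algebraic over $\Omega(b)$, with $|\eta'-\eta|\le|b|$.

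The field $F=\Omega(b,\eta')$ is a function field in one variable over $\Omega$. Its elements which are finite over $R$ form the valuation ring of a place of $F/\Omega$. Let $\pi$ be a uniformizer at this place. Then $\pi$ is infinitesimal over $R$. Since $\pi$ is an \'etale coordinate and the residue field is $\Omega$, the field $F$ lies in the Henselization of $\Omega(\pi)$ at this place. In particular $\eta'$ has coordinates in $\dcl(\Omega,\pi)$.

The point $\xi'=\varphi^{-1}(\eta')$ is close to $\zeta$ over $R$. If it belonged to $Z$, then by Lemma \ref{indep}(ii) an automorphism of $\KK$ would send $\zeta$ to $\xi'$, and we would have $\eta'\in V$. So $\xi'\notin Z$, and the observation with $L_1=L\Omega$ finishes the proof.
\end{proof}

Let $E_1=\Omega\cap L$. This field is perfect, so restriction identifies the Galois groups of $L\Omega/L$ and $\Omega/E_1$. Hence each field $L'$ between $L$ and $L\Omega$ is generated over $L$ by $\Omega\cap L'$, and $L'/L$ is cyclic of degree $\ell$ exactly when $(\Omega\cap L')/E_1$ is.

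\begin{lem}\label{rank}
We have $\rk(E/K)=\trdeg(E/K)=3$.
\end{lem}
\begin{proof}
By Lemma \ref{descent} and Kummer theory there are $f_1,f_2,f_3\in E_1$ such that $f_1/x$, $f_2/a$ and $f_3/c$ are $\ell$-th powers in $L$. Suppose that they are not independent over $K$. As $|K^\times|$ is divisible, there are coprime integers $n_1,n_2,n_3$ such that $f=f_1^{n_1}f_2^{n_2}f_3^{n_3}$ has its norm in $|K^\times|$. The field $L$ is Henselian and has the residue field of $K$, so $f$ is an $\ell$-th power in $L$. This contradicts Lemma \ref{cover}(iv). Thus $\rk(E/K)\ge3$, and we conclude by Lemma \ref{descent} and Abhyankar's inequality.
\end{proof}

\section{The Wild Invariant}

We keep the notation of Section 4 and fix a root $y$ of $P(T)=1/t$. Our first task is to remove the variable $a$. Let $\st$ be the map of Lemma \ref{standard} for $N$ and $a$, and put
$$\Ob=\{\st(f):f\in\Omega\text{ is finite over }N\}.$$
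This is an algebraically closed subfield of $N$ containing $K$.

\begin{lem}\label{residue}
i) We have $\trdeg(\Ob/K)\le2$.

ii) The field $\Ob$ contains an element $x_0\in M\setminus K$.

iii) There are $\bar e_1,\bar e_2\in\Ob$, independent over $K$, with $\dcl(\bar e_1,\bar e_2)=\dcl(x,y)$.
\end{lem}
\begin{proof}
The value group of $R$ is $|N^\times|\,|a|^{\mathbb{Q}}$. By Lemma \ref{rank}, the field $E$ contains an element which is infinitesimal over $N$. So $\Ob$ is the residue field of a non-trivial valuation of $\Omega/K$, and (i) follows.

Both $a$ and $c$ are infinitesimal over $N$. By continuity, $\eta$ is close over $N$ to $\varphi(x,0,0,0,0)$. The coordinates of this last point therefore lie in $\Ob\cap M$. They do not all lie in $K$, because $\varphi$ is injective and $x\notin K$. This proves (ii).

For (iii), use Lemma \ref{descent} to choose a finite extension $F$ of $E$ inside $L(y)$ with $LF=L(y)$. Then $\dcl(F)=L(y)=\dcl(x,y,a)$. By Lemma \ref{rank} and Theorem \ref{stability}, the group $|F^\times|/|K^\times|$ is free of rank $3$. Its image in $|R^\times|/|N^\times|\simeq\mathbb{Q}$ is infinite cyclic. So it has a basis represented by $e_1,e_2,e_3\in F$ with $|e_1|,|e_2|\in|N^\times|$ and $e_3$ infinitesimal over $N$. Theorem \ref{stability} gives
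\begin{equation}\label{same}
\dcl(e_1,e_2,e_3)=\dcl(x,y,a).
\end{equation}
Put $\bar e_i=\st(e_i)$ for $i=1,2$, and $N'=\acl(e_1,e_2)$. The fields $N'$ and $N$ have the same value group. By Lemma \ref{standard}, the map $\st:N'\to N$ is an $\Lan$-embedding. It is onto by the same lemma applied to $N'$ and $e_3$.

An automorphism of $N$ which fixes $x$ and $y$ extends, by Lemma \ref{indep}(ii), to an automorphism of $\KK$ which also fixes $a$. By \eqref{same} the extension fixes $e_1$ and $e_2$. Hence it fixes the unique elements $\bar e_1,\bar e_2$ of $N$ close to them. This shows that $\bar e_1,\bar e_2\in\dcl(x,y)$.

Conversely, let $x',y'\in N'$ be the elements close to $x,y$. The same argument with $N'$ and $e_3$ in place of $N$ and $a$ shows that $x',y'\in\dcl(e_1,e_2)$. Applying the isomorphism $\st$ we get $x,y\in\dcl(\bar e_1,\bar e_2)$.
\end{proof}

Part (ii) is the reason for taking $t$ to be the slope $c/a$ rather than a coordinate. It allows us to view $\Ob$ as a field of algebraic functions of one variable over a subfield of $M$. In one variable, a local parameter is unique to first order, up to a constant and a power of Frobenius. Put $\tau=1/y$.

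\begin{lem}\label{parameter}
There are $h\in\Ob$ and a positive integer $\varrho$ such that $h=m\tau^\varrho v$, where $m\in M^\times$, $v\in M\gen{\tau^\varrho}$ and $|v|=1$. Here $\varrho=1$ if $\Char K=0$, and $\varrho$ is a power of $p$ if $\Char K=p$.
\end{lem}
\begin{proof}
Let $M_0=K(x_0)^{\rm alg}\subset M\cap\Ob$ and $C=M_0(\bar e_1,\bar e_2)$. By Lemma \ref{residue}, $\trdeg(C/M_0)\le1$ and $\rk(C/K)=2$, while $\rk(M_0/K)\le\rk(M/K)=1$. So Theorem \ref{stability} applies to $C/M_0$. It gives $\tau_0\in C$, with $|\tau_0|\notin|M^\times|$, such that $C$ lies in the Henselization of $M_0(\tau_0)$. Therefore
$$\dcl(M,\tau_0)=\dcl(M,\bar e_1,\bar e_2)=\dcl(M,\tau).$$
If $\Char K=0$, this says that $M\gen{h}=M\gen{\tau}$ for $h=\tau_0$.

If $\Char K=p$, choose a $p$-power $h=\tau_0^{p^i}$ lying in $M\gen{\tau}$, and then $j$ with $\tau^{p^j}\in M\gen{h}$. By Theorem \ref{facts}(i) we have
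$$M\gen{\tau^{p^j}}\subset M\gen{h}\subset M\gen{\tau}=M\gen{\tau^{p^j}}(\tau).$$
Every intermediate field of this simple purely inseparable extension is generated by a $p$-power of $\tau$. Hence $M\gen{h}=M\gen{\tau^\varrho}$ for some power $\varrho$ of $p$.

In both cases Theorem \ref{facts}(iii) gives $|M^\times|\,|h|^{\ZZ}=|M^\times|\,|\tau|^{\varrho\ZZ}$. After replacing $h$ by $1/h$ if necessary, we have $|h|=|m\tau^\varrho|$ for some $m\in M^\times$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Suppose that the residue field of $K$ has characteristic $p>0$, and let $X\subset(\Koo)^5$ be the hypersurface of Definition \ref{example}.

i) If $\Char K=p$, no subanalytic neighborhood of the origin in $X$ is subanalytically homeomorphic to a semialgebraic set.

ii) If $\Char K=0$, then $X$ is not subanalytically homeomorphic to a semialgebraic set.
\end{thm}
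\begin{proof}
Assume ($*$), and let $h=m\tau^\varrho v$ be as in Lemma \ref{parameter}. For $g\in W\setminus\{0\}$, Lemma \ref{indep}(ii) gives an automorphism $\sigma_g$ of $\KK$ which fixes $M$ and $a$ and sends $y$ to $y_g$. It fixes $t=1/P(y)$, hence $\zeta$, hence $E$. So it maps $\Omega$ and $N$ onto themselves. It therefore commutes with $\st$ and maps $\Ob$ onto itself. In particular
$$\delta_g:=\frac{\sigma_g(h)}{h}-1\in\Ob.$$

Write $f\sim f'$ if $f/f'-1$ is negligible. The element $g$ is a $w$-unit and $\tau$ is negligible. So Lemma \ref{cover}(ii) gives
$$\frac{\sigma_g(\tau)}{\tau}-1=-\frac{y_g-y}{y_g}\sim-g\tau.$$
As $\varrho$ is $1$ or a power of the characteristic, we have $\sigma_g(\tau^\varrho)=\tau^\varrho(1+d_g)$ with $d_g\sim(-g\tau)^\varrho$.

Next we show that the factor $v$ does not affect $\delta_g$ to first order. The element $\tau^\varrho$ satisfies an equation of degree $q$ over $M(t^\varrho)$, and $t^\varrho\in M(\tau^\varrho)$. By Theorem \ref{facts}(i) we can write
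$$v=\sum_{i=0}^{q-1}v_i\tau^{\varrho i},\qquad v_i\in M\gen{t^\varrho}.$$
The value group of $M\gen{t^\varrho}$ is $|M^\times|\,|\tau|^{q\varrho\ZZ}$, so the non-zero terms of this sum have distinct norms. All these norms are thus at most $|v|=1$. For $i\ge1$ they do not lie in $|M^\times|$, so the corresponding terms are not $w$-units and must be negligible. Since $\sigma_g$ fixes each $v_i$,
$$\sigma_g(v)-v=\sum_{i=1}^{q-1}v_i\tau^{\varrho i}\bigl((1+d_g)^i-1\bigr)$$
is a negligible multiple of $d_g$. It follows that $\delta_g=(1+d_g)\sigma_g(v)/v-1\sim d_g$.

Taking $g=1$, $x$ and $u(x)$, we obtain two elements of $\Ob$ with
$$\delta_x/\delta_1\sim x^\varrho,\qquad\delta_{u(x)}/\delta_1\sim u(x)^\varrho.$$
By Lemma \ref{cover}(i), their $w$-residues are algebraically independent over $k_0$. Also $w(h)$ does not lie in the divisible group $w(K^\times)$, because $|h|\notin|M^\times|$. Abhyankar's inequality for $w$ now gives $\trdeg(\Ob/K)\ge3$. This contradicts Lemma \ref{residue}(i).
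\end{proof}

The intersection of $X$ with a closed polydisc of radius $r\in|K^\times|$, $r<1$, is an affinoid variety. Combining Theorems \ref{positive} and \ref{main} we therefore have:

\begin{cor}\label{iff}
The following are equivalent.

i) $\Char K=0$.

ii) Every affinoid variety over $K$ is subanalytically homeomorphic to a semialgebraic set.

iii) Every point of a rigid analytic subset of a polydisc over $K$ has a neighborhood which is subanalytically homeomorphic to a semialgebraic set.
\end{cor}

\begin{rem}
In mixed characteristic, Theorem \ref{positive} applies to the intersection of $X$ with every smaller closed polydisc. The obstruction in Theorem \ref{main}(ii) thus lies at the boundary $|x|\to1$, and it shows that $T_n$ cannot be replaced by $S_{m,n}$ in Theorem \ref{positive}. Our arguments do not determine the least dimension of a counterexample, and they do not treat quasi-affinoid varieties in residue characteristic zero.
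\end{rem}

\end{document}
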